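\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\usepackage{hyperref}

\title{Topological polylogarithms and the Euler--Maclaurin formula for totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\re}{Re}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sLog}{\mathscr{L}\!og}
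\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frf}{\mathfrak{f}}

\begin{document}

\begin{abstract}
Beilinson, Kings and Levin proved that the periods of the topological
polylogarithm along torsion sections are the values of partial zeta functions
of totally real fields at non-positive integers. We deduce their theorem from
the differential equation of the polylogarithm by one application of Stokes'
formula. No explicit expression for the polylogarithm, no functional equation
and no cone decomposition is needed, and the analytic continuation of the zeta
functions is obtained in the same step. The rationality, integrality and
$p$-adic interpolation of the zeta values follow, for every conductor.
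\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Nori \cite{Nori} and Sczech \cite{Sczech} explained the theorem of Klingen and
Siegel \cite{Klingen,Siegel} by exhibiting the zeta values of a totally real
field $F$ of degree $n$ as periods of rational cohomology classes. Beilinson,
Kings and Levin \cite{BKL} found an integral version of Nori's classes, the
topological polylogarithm. It lives on a bundle of real tori and is determined
by its residues. Its link with arithmetic is the formula
\[
\ev(h^*\sG)=(-1)^{n-1}\sum_{k\ge0}\zeta(h,L,-k)\frac{w^k}{(k!)^n}
\]
of \cite[Theorem 3.3.1]{BKL}, in which $L$ is a fractional ideal, $h$ is a
non-zero torsion point of $(F\otimes\RR)/L$ and $\sG$ is a Green's current for
the polylogarithm. This formula leads to the integrality and $p$-adic
interpolation theorems of Deligne--Ribet \cite{DR}, Cassou-Nogu\`es \cite{CN}
and Barsky \cite{Barsky}.

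The proof in \cite{BKL} is a computation. One solves the differential equation
of $\sG$ for each Fourier coefficient, controls the Fourier series by
continuing Epstein zeta functions, integrates it term by term, and passes to
negative integers with Hecke's functional equation. In this paper we prove the
formula without solving the differential equation.

The idea is visible for $F=\QQ$. There the coefficients of $\sG$ are, up to
normalization, the periodic Bernoulli functions, and the differential equation
is the recursion which produces the Euler--Maclaurin formula. The same
mechanism works for every $F$. We multiply the coefficients of $\sG$ by the
corresponding partial derivatives of $\N x^{-s}$, up to order $m$, and add. The
result is invariant under units, and its differential telescopes to three
terms: the Dirichlet series, a volume term, and a remainder involving only
derivatives of order $m+1$. Now integrate over the totally positive $x$ with
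$\N x\ge\varepsilon$, modulo units. For large $m$ the remainder converges far
to the left, and it vanishes at $s=-k$ because $\N x^k$ is a polynomial. As
$\varepsilon\to0$ the volume term at $s=-k$ disappears and the boundary term
tends to the period of $h^*\sG$.

The argument applies to every Green's current and uses no property of the zeta
function beyond its defining series. It also covers $h=0$, if the zero section
is pushed off itself as in the definition of a self-linking number. The trivial
conductor, to which the theorem of \cite{BKL} does not apply, therefore needs
no separate treatment.

The other proofs of such period formulas known to us all evaluate an explicit
representative. This is a conditionally convergent series of rational functions
in \cite{Sczech,CD}, and an Eisenstein series made from the Mathai--Quillen
form in \cite{BCG}. Shintani's method \cite{Shintani} and its later forms
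\cite{CDG,BHYY,Colmez} use Mellin transforms of generating functions of
rational cones. Recently de Mello Bezerra \cite{Bezerra} compared the
polylogarithm with the Shintani class and so obtained the above formula again,
by way of an explicit current, an integral of Hurwitz and Poisson summation on
cones. The use of Euler--Maclaurin summation for Dirichlet series attached to
polynomials is old. It goes back at least to Mahler \cite{Mahler28}; see
\cite{FP} for special values, and Zagier \cite{Zagier} for real quadratic
fields. In these works the sum runs over one simplicial cone at a time. What we
add is the observation that $\sG$ is an Euler--Maclaurin kernel which is
equivariant for the units, so that cones and their faces never appear.

The proof of the main result, Theorem \ref{thm:main}, needs only the
definitions in \S\S\ref{sec:notation}--\ref{sec:green} and Section
\ref{sec:EM}. The remaining subsections are included so that the arithmetic
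consequences are proved in full as well. There we follow the plan of
\cite{BKL}, but we assume none of its results. We use Dirichlet's unit theorem,
basic facts about currents and the cohomology of manifolds and, in the last
corollary, Mahler's expansion of continuous $p$-adic functions.

\section{The topological polylogarithm}

The notions recalled in this section come from \cite{BKL}. We use orientations
to trivialize the module called $\lambda$ there.

\subsection{The torus bundle of a totally real field}\label{sec:notation}

Let $F$ be a totally real field of degree $n$. An ordering of its embeddings
identifies the algebra $V:=F\otimes\RR$ with $\RR^n$, and the norm with
$\N x=x_1\cdots x_n$. Let $V^+$ be the group of totally positive elements and
put
\[
X:=\{q\in V^+\mid \N q=1\},\qquad
\bar x:=x/(\N x)^{1/n}\in X\quad(x\in V^+).
\]
Products of manifolds carry the product orientation. We orient $X$ so that
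$x\mapsto(\N x,\bar x)$ is an orientation preserving map
$V^+\to\RR_{>0}\times X$.

Let $L\subset F$ be a fractional ideal, $T:=V/L$, and let $\vol$ be the
translation invariant $n$-form with $\int_T\vol=1$. Let $\Gamma$ be a subgroup
of finite index in the group of totally positive units. By the unit theorem
$\Gamma$ is discrete and cocompact in $X$. Hence the quotient
\[
M:=(X\times T)/\Gamma,\qquad \gamma(q,v):=(\gamma q,\gamma v),
\]
is a compact oriented manifold of dimension $2n-1$, fibred in tori over
$X/\Gamma$.

We fix an element $h\in F$ whose class in $T$ is fixed by $\Gamma$, a finite
$\Gamma$-stable set $D\subset F/L$, and a $\Gamma$-invariant function
$\alpha:D\to\CC$. We put $\deg\alpha:=\sum_{\xi\in D}\alpha(\xi)$, and we
extend $\alpha$ by zero to an $L$-periodic function on $V$.

\begin{definition}
For $\re s>1$ let
\[
\zeta_\alpha(h,s):=\sum_{x\in V^+/\Gamma}\alpha(h-x)\,\N x^{-s}.
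\]
If $D=\{0\}$, $\alpha$ is the characteristic function $\one_L$ of $L$, and
$\Gamma$ is the group $\Gamma_h$ of all totally positive units fixing $h$
modulo $L$, this is the partial zeta function
\[
\zeta(h,L,s):=\sum_{x\in((h+L)\cap V^+)/\Gamma_h}\N x^{-s}.
\]
\end{definition}

The $x\in V^+$ with $h-x\in D$ lie in a fractional ideal, so their norms have a
lower bound $\nu>0$. Put $U:=\{y\in V^+\mid\N y<\nu\}$. For $y\in V$ we have
the $\Gamma$-equivariant section
\[
h_y:X\to X\times T,\qquad q\mapsto(q,h-qy).
\]
It avoids $X\times D$ if $y\in U$. The section $h_0$ is also written $h$.

\subsection{Green's currents}\label{sec:green}

A current is a differential form with distribution coefficients. On $X\times T$
we have the $n$-current
\[
\delta_\alpha:=\sum_{\xi\in V}\alpha(\xi)\,\delta(v-\xi)\,
dv_1\wedge\dots\wedge dv_n,
\]
where $\delta$ is the Dirac distribution on $\RR^n$. We use multi-indices
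$a\in\ZZ_{\ge0}^n$ and write $\bfe_j$ for the unit vectors. The group $\Gamma$
acts on $\CC[[z]]:=\CC[[z_1,\dots,z_n]]$ by $z^a\mapsto\gamma^az^a$. A formal
series $\sG=\sum_a\sG_az^a$ of currents on $X\times T$ is called
\emph{invariant} if $\gamma^*\sG_a=\gamma^a\sG_a$ for all $a$ and all
$\gamma\in\Gamma$. The operator $\nabla:=d-\sum_jz_j\,dv_j\wedge{}$ preserves
invariance.

\begin{definition}\label{def:green}
A \emph{Green's current for $\alpha$} is an invariant series $\sG$ of
$(n-1)$-currents on $X\times T$, smooth outside $X\times D$, with
$\nabla\sG=\delta_\alpha-(\deg\alpha)\vol$. In terms of coefficients,
\begin{equation}\label{eq:green}
d\sG_0=\delta_\alpha-(\deg\alpha)\vol,\qquad
d\sG_a=\sum_{j:\,a_j>0}dv_j\wedge\sG_{a-\bfe_j}\quad(a\ne0).
\end{equation}
\end{definition}

Let $w:=z_1\cdots z_n$. By the unit theorem the $w^k$ are the only monomials
fixed by $\Gamma$, so that discarding the others identifies the coinvariants
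$\CC[[z]]_\Gamma$ with $\CC[[w]]$. If $h\notin D$, the forms $h^*\sG_a$ are
closed, and the cap product of $h^*\sG$ with the fundamental class of
$X/\Gamma$ is
\begin{equation}\label{eq:ev}
\ev(h^*\sG)=\sum_{k\ge0}w^k\int_{X/\Gamma}h^*\sG_{(k,\dots,k)}.
\end{equation}

\begin{remark}\label{rem:P}
The Green's currents of \cite[Definition 2.2.1]{BKL} are those for
$\alpha=\one_L$, but with $X$ replaced by the space $\sP$ of positive definite
forms on $V$. This makes no difference. Let $W\subset\sP$ be the convex set of
forms whose diagonal entries are all equal. Then
$(q,Q)\mapsto Q(q^{-1}\cdot,q^{-1}\cdot)$ is an equivariant diffeomorphism
$X\times W\to\sP$, with $\Gamma$ acting trivially on $W$. Integration along $W$
against a compactly supported top form of integral $1$ takes a Green's current
on $\sP\times T$ to one on $X\times T$. It preserves $\ev(h^*\sG)$, because the
cycles $(X/\Gamma)\times\{Q\}$ are homotopic to each other.
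\end{remark}

\subsection{The logarithm sheaf and its cohomology}\label{sec:log}

For $v\in V$ put $e^v:=\exp(\sum_jv_jz_j)\in\CC[[z]]$. Choose a basis
$\ell_1,\dots,\ell_n$ of $L$ and put $u_i:=e^{\ell_i}-1$. For a subring
$A\subset\CC$ let
\[
R_A:=A[[u_1,\dots,u_n]]\subset R_\CC=\CC[[z]].
\]
This is the completion of the group ring $A[L]$ at its augmentation ideal, and
it is stable under $\Gamma$.

\begin{definition}
The \emph{logarithm sheaf} $\sLog_A$ is the local system on $T$ whose sections
are locally the functions $v\mapsto e^vr$ with $r\in R_A$. It is
$\Gamma$-equivariant and so defines a local system on $M$.
\end{definition}

This is the sheaf of \cite{BKL}, written in the continuous trivialization. The
cohomology of $\sLog_\CC$ on $M$ is computed by the invariant series of smooth
forms, with differential $\nabla$. The stalk of $\sLog_A$ at $v$ is $e^vR_A$.
If $cv\in L$ for an integer $c$ invertible in $A$, this stalk equals $R_A$.
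Indeed $e^{\pm v}$ is then a product of series $(1+u_i)^b$ with $b\in\ZZ[1/c]$,
and these have coefficients in $\ZZ[1/c]$.

\begin{proposition}\label{prop:coh}
Let $M_D:=(X\times D)/\Gamma$. Taking the constant term and integrating over a
fibre is an isomorphism $H^n(M,\sLog_A)\cong A$, and there is an exact sequence
\[
0\to H^{n-1}(M\setminus M_D,\sLog_A)\xrightarrow{\res}
\Bigl(\bigoplus_{\xi\in D}e^\xi R_A\Bigr)^\Gamma\to A.
\]
Here $\res$ is integration over small positively oriented spheres in a fibre,
and the last map is the sum of the constant terms.
\end{proposition}

\begin{proof}
The cohomology of $T$ is the group cohomology of $L$. Hence
$H^\cdot(T,\sLog_A)$ is computed by the Koszul complex of the regular sequence
$u_1,\dots,u_n$ in $R_A$. It vanishes in degrees $\ne n$, and the constant term
maps it isomorphically onto $H^n(T,A)=A$ in degree $n$. As $\Gamma$ preserves
the orientation of $T$, the Leray spectral sequence of $M\to X/\Gamma$ gives
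$H^{n-1}(M,\sLog_A)=0$ and $H^n(M,\sLog_A)\cong A$. The stated sequence is now
the Gysin sequence of the submanifold $M_D$, whose normal bundle is oriented of
rank $n$. Its last map can be computed on one fibre and with constant
coefficients, where it is the sum.
\end{proof}

\subsection{The polylogarithm and its Eisenstein classes}

\begin{definition}\label{def:pol}
Suppose that $\alpha$ has values in $A$, that $\deg\alpha=0$, and that $D$ is
killed by an integer invertible in $A$. The \emph{topological polylogarithm}
$\pol_\alpha\in H^{n-1}(M\setminus M_D,\sLog_A)$ is the class with residue
$\alpha$. For $y\in U$, multiplication by $e^{qy}$ identifies $h_y^*\sLog_A$
with $h^*\sLog_A$, and we define the \emph{Eisenstein class}
\[
\Eis_\alpha(h):=e^{qy}\,h_y^*\pol_\alpha\in
H^{n-1}(X/\Gamma,h^*\sLog_A)=H^{n-1}(\Gamma,e^hR_A).
\]
Its cap product with the fundamental class is written
$\ev(\Eis_\alpha(h))\in(e^hR_A)_\Gamma$.
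\end{definition}

Since $U$ is connected, $\Eis_\alpha(h)$ does not depend on $y$. If
$h\notin D$, we can move $y$ to $0$ along a ray and find
$\Eis_\alpha(h)=h^*\pol_\alpha$, which is the definition in \cite{BKL}. Being
determined by its residue, $\pol_\alpha$ is compatible with extension of
scalars.

\begin{proposition}\label{prop:existence}
For every $\alpha$ there is a Green's current $\sG$. If $\deg\alpha=0$, it can
be chosen so that its restriction to $M\setminus M_D$ represents $\pol_\alpha$
over $\CC$.
\end{proposition}

\begin{proof}
Let $\psi$ be the angular form on $V\setminus\{0\}$, with integral $1$ over the
unit sphere, multiplied by a compactly supported smooth function equal to $1$
near $0$. As a current it satisfies
$d\psi=\delta(v)\,dv_1\wedge\dots\wedge dv_n-\theta$, where $\theta$ is smooth
with compact support and integral $1$. With the submersions
$p_\xi(q,v):=(v-\xi)/q$ we form the locally finite sums
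\[
\Psi:=\sum_{\xi\in V}\alpha(\xi)e^{v-\xi}p_\xi^*\psi,\qquad
\Theta:=\sum_{\xi\in V}\alpha(\xi)e^{v-\xi}p_\xi^*\theta.
\]
They are $L$-periodic and invariant, and $\nabla\Psi=\delta_\alpha-\Theta$. The
smooth form $\Theta-(\deg\alpha)\vol$ is $\nabla$-closed, and its constant term
has integral $0$ over a fibre. By Proposition \ref{prop:coh} it equals
$\nabla\Xi$ for a smooth invariant $\Xi$. Then $\sG:=\Psi+\Xi$ is a Green's
current. If $\deg\alpha=0$, it is $\nabla$-closed outside $M_D$, and its
residue at $\xi$ is the integral of $e^{\xi-v}\sG$ over any small sphere around
$\xi$. Shrinking the sphere shows that this is $\alpha(\xi)$.
\end{proof}

\section{The Euler--Maclaurin formula}\label{sec:EM}

In this section $\sG$ is an arbitrary Green's current for $\alpha$. We work on
$X\times V$, with coordinates $(q,x)$.

\subsection{Integration over the positive cone}

A current cannot in general be restricted to a submanifold. We therefore
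replace the domain of integration $\{q=\bar x,\ \N x\ge\varepsilon\}$ by a
smooth form $\chi\omega$.

Fix a compactly supported $(n-1)$-form $\rho\ge0$ on $X$ with integral $1$. For
$0<\varepsilon<\nu$ choose a smooth non-decreasing function $\chi(t)$ which is
$0$ for $t\le\varepsilon/2$ and $1$ for $t\ge\varepsilon$. On $V^+$, with
coordinate $y$, let $\omega$ be the pull-back of $\rho$ by
$y\mapsto\bar y^{-1}$, write $\chi$ for $\chi(\N y)$, and put
\[
\tau:=\omega\wedge d\chi=(-1)^{n-1}d\chi\wedge\omega.
\]
The form $\omega$ is closed and invariant under dilations. Inversion multiplies
the orientation of $X$ by $(-1)^{n-1}$, so $\tau$ is a probability measure. Its
support is a compact subset of $U$ which tends to $0\in V$ as
$\varepsilon\to0$.

Substituting $y=x/q$, we regard $\chi$, $\omega$ and $\tau$ as
$\Gamma$-invariant forms on $X\times V^+$. Then $\chi=\chi(\N x)$ and
$\bar y^{-1}=q/\bar x$, so that
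\begin{equation}\label{eq:omega}
\int_{X\times\{x\}}\omega=1\qquad\text{for all }x\in V^+.
\end{equation}
For $q$ in a compact set, $\omega$ vanishes unless $\bar x$ lies in a compact
subset of $X$. Thus the support of $\chi\omega$ is closed in $X\times V$, and
we extend all multiples of $\chi\omega$ and of $\tau$ by zero.

\begin{definition}
A current $\Phi$ on $X\times V$ is \emph{summable} if the sum $\Phi^L$ of its
translates by $L$ converges absolutely on every test form. If $\Phi$ is also
$\Gamma$-invariant, then $\Phi^L$ is a current on $M$, and in top degree we put
$\int\Phi:=\int_M\Phi^L$.
\end{definition}

A measure of finite total variation on $(X\times V)/\Gamma$ is summable, and
$\int$ is then its usual integral. If $\Phi$ is summable, so is $d\Phi$, and
$(d\Phi)^L=d(\Phi^L)$. Since $M$ is compact, we have Stokes' formula
\begin{equation}\label{eq:stokes}
\int d\Phi=0
\end{equation}
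for every summable $\Gamma$-invariant current $\Phi$ of degree $2n-2$. The
following is the only estimate we need.

\begin{lemma}\label{lem:summable}
Let $B$ be an $L$-periodic current on $X\times V$ and let
$\varphi_s:=\partial^a(\N x^{-s})\,\chi\omega$. For $\re s>1-|a|/n$ the current
$\varphi_s\wedge B$ is summable, and $(\varphi_s\wedge B)^L$ is holomorphic in
$s$.
\end{lemma}

\begin{proof}
Let $q$ and $s$ range over compact sets. For large $|x|$ we have $\chi=1$ on
the support of $\omega$. In that range every coefficient of $\varphi_s$, and
every partial derivative of a coefficient, is smooth and homogeneous in $x$ of
degree $-ns-|a|-j$ for some $j\ge0$. It is therefore $O(|x|^{-n\re s-|a|})$. As
$n\re s+|a|>n$, the series $\varphi_s^L$ converges absolutely in every $C^r$
norm on compact sets, locally uniformly in $s$. Since $B$ is periodic and
locally of finite order, $(\varphi_s\wedge B)^L=\varphi_s^L\wedge B$ has the
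stated properties.
\end{proof}

\subsection{The summation formula}

Let $B_a$ be $(-1)^{n-1}$ times the pull-back of $\sG_a$ by the
$\Gamma$-equivariant covering
\[
X\times V\to X\times T,\qquad(q,x)\mapsto(q,h-x).
\]
These currents are $L$-periodic. With $\beta(x):=\alpha(h-x)$, the equations
\eqref{eq:green} become
\[
dB_0=(\deg\alpha)\vol-\delta_\beta,\qquad
dB_a=-\sum_{j:\,a_j>0}dx_j\wedge B_{a-\bfe_j}\quad(a\ne0).
\]
Fix an integer $m\ge0$ and define on $X\times V^+$
\[
\eta_s:=\sum_{|a|\le m}\partial^a(\N x^{-s})\,B_a,\qquad
E_s:=\sum_{|a|=m}\sum_{j=1}^n\partial^{a+\bfe_j}(\N x^{-s})\,dx_j\wedge B_a.
\]
Both are $\Gamma$-invariant, because $\gamma^*$ multiplies
$\partial^a(\N x^{-s})$ by $\gamma^{-a}$, $B_a$ by $\gamma^a$ and $dx_j$ by
$\gamma_j$. In $d\eta_s$ each term
$\partial^{a+\bfe_j}(\N x^{-s})\,dx_j\wedge B_a$ with $|a|<m$ occurs twice: once
from the derivative of $\partial^a(\N x^{-s})$, and once, with the opposite
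sign, from $dB_{a+\bfe_j}$. Hence
\begin{equation}\label{eq:telescope}
d\eta_s=\N x^{-s}\bigl((\deg\alpha)\vol-\delta_\beta\bigr)+E_s.
\end{equation}
For $y\in U$ the current $\eta_s$ is smooth near the cycle
$\{(q,qy)\mid q\in X\}/\Gamma\cong X/\Gamma$. We write $\Pi_s(y)$ for its
integral over this cycle. This function is continuous in $(s,y)$ and entire
in $s$.

\begin{proposition}\label{prop:EM}
Let $C$ be the integral of $\vol$ over $\{x\in V^+\mid\N x\le1\}/\Gamma$. For
$\re s>1$,
\[
\zeta_\alpha(h,s)=\int_U\Pi_s\,\tau
+\frac{C\deg\alpha}{s-1}\int_{\varepsilon/2}^\varepsilon t^{1-s}\chi'(t)\,dt
+\int\chi\omega\wedge E_s.
\]
The right hand side is holomorphic for $\re s>1-(m+1)/n$, $s\ne1$. In
particular $\zeta_\alpha(h,s)$ continues holomorphically to
$\CC\setminus\{1\}$.
\end{proposition}

\begin{proof}
Let $\re s>1$. By Lemma \ref{lem:summable} the current
$\chi\omega\wedge\eta_s$ is summable. Its differential is
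$(-1)^{n-1}(\tau\wedge\eta_s+\chi\omega\wedge d\eta_s)$, so \eqref{eq:stokes}
and \eqref{eq:telescope} give
\[
\int\N x^{-s}\chi\omega\wedge\delta_\beta
=\int\tau\wedge\eta_s+(\deg\alpha)\int\N x^{-s}\chi\omega\wedge\vol
+\int\chi\omega\wedge E_s.
\]
The first three integrands are finite measures on $(X\times V)/\Gamma$. The
left hand side is $\zeta_\alpha(h,s)$, by \eqref{eq:omega} and because $\chi=1$
at every $x\in V^+$ with $\beta(x)\ne0$. Next,
$\tau\wedge\eta_s=\eta_s\wedge\tau$ as $n(n-1)$ is even. Fubini's theorem in
the positively oriented coordinates $(q,y)\in(X/\Gamma)\times V^+$ thus gives
$\int\tau\wedge\eta_s=\int_U\Pi_s\,\tau$. Finally, the set
$\{x\in V^+\mid\N x\le t\}/\Gamma$ has volume $Ct$, so by \eqref{eq:omega}
\[
\int\N x^{-s}\chi\omega\wedge\vol=C\int_0^\infty t^{-s}\chi(t)\,dt
=\frac{C}{s-1}\int_{\varepsilon/2}^\varepsilon t^{1-s}\chi'(t)\,dt.
\]
This proves the formula. The first two integrals on its right hand side are
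entire, and Lemma \ref{lem:summable} with $|a|=m+1$ applies to the third.
\end{proof}

\begin{corollary}\label{cor:limit}
For an integer $k\ge0$ and $y\in U$ put
\[
I_k(y):=\sum_a\int_{X/\Gamma}(\partial^a\N^k)(qy)\;h_y^*\sG_a.
\]
If $I_k(y)$ has a limit $I$ as $y\to0$ in $U$, then
$\zeta_\alpha(h,-k)=(-1)^{n-1}I$.
\end{corollary}

\begin{proof}
Take $m=n(k+1)$, so that Proposition \ref{prop:EM} applies at $s=-k$. Since
$\N^k$ is a polynomial of degree $nk<m$, we have $E_{-k}=0$ and
$\Pi_{-k}=(-1)^{n-1}I_k$. Hence
\[
\zeta_\alpha(h,-k)=(-1)^{n-1}\int_UI_k\,\tau+O(\varepsilon^{k+1}).
\]
As $\varepsilon\to0$, the support of the probability measure $\tau$ tends
to $0$.
\end{proof}

\section{Applications to $L$-values of totally real fields}

We first read off the periods of Green's currents and of the polylogarithm.
Their arithmetic properties then come from the fact that the polylogarithm is
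defined over $A$.

\subsection{The periods of a Green's current}

The following is the main result. By Remark \ref{rem:P} it contains
\cite[Theorem 3.3.1]{BKL}.

\begin{theorem}\label{thm:main}
Let $h\in T$ be a non-zero torsion point, let $\Gamma=\Gamma_h$ and $D=\{0\}$,
and let $\sG$ be any Green's current for $\one_L$. Then
\[
\ev(h^*\sG)=(-1)^{n-1}\sum_{k\ge0}\zeta(h,L,-k)\frac{w^k}{(k!)^n}.
\]
In terms of the divided powers $z_j^{[k]}=z_j^k/k!$, the component of degree
$nk$ is therefore $(-1)^{n-1}\zeta(h,L,-k)\,z_1^{[k]}\cdots z_n^{[k]}$.
\end{theorem}

\begin{proof}
The current $\sG$ is smooth near the section $h$, and $X/\Gamma$ is compact. So
the formula for $I_k(y)$ defines a continuous function near $y=0$. The number
$(\partial^a\N^k)(0)$ is $(k!)^n$ for $a=(k,\dots,k)$ and $0$ otherwise.
Corollary \ref{cor:limit} gives
\[
\zeta(h,L,-k)=(-1)^{n-1}I_k(0)
=(-1)^{n-1}(k!)^n\int_{X/\Gamma}h^*\sG_{(k,\dots,k)}.
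\]
By \eqref{eq:ev} this is the assertion.
\end{proof}

\subsection{Rationality, integrality and $p$-adic interpolation}

As in \cite[\S2]{GS}, we view the elements of the completed group ring as
functionals on polynomials $P$ on $V$. Put
$\langle\sum_ac_az^a,P\rangle:=\sum_ac_a(\partial^aP)(0)$. By Taylor's formula,
\begin{equation}\label{eq:pairing}
\langle e^xz^a,P\rangle=(\partial^aP)(x),\qquad
\langle e^xu^a,P\rangle=(\Delta^aP)(x),
\end{equation}
where $(\Delta_iP)(x):=P(x+\ell_i)-P(x)$. The functional
$\langle\,\cdot\,,\N^k\rangle$ is $(k!)^n$ times the coefficient of $w^k$, so
it is defined on $\Gamma$-coinvariants.

\begin{theorem}\label{thm:Eis}
In the situation of Definition \ref{def:pol}, where $h\in D$ is allowed, one
has for all $k\ge0$
\[
\langle\ev(\Eis_\alpha(h)),\N^k\rangle=(-1)^{n-1}\zeta_\alpha(h,-k).
\]
If $b$ is an integer with $b\,\N x\in A$ for all $x\in h+L$, then
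$b^k\zeta_\alpha(h,-k)\in A$.
\end{theorem}

\begin{proof}
Take $\sG$ as in Proposition \ref{prop:existence}. For every $y\in U$ the form
$e^{qy}h_y^*\sG$ represents $\Eis_\alpha(h)$ over $\CC$. By the first formula
of \eqref{eq:pairing}, the function $I_k$ is thus constant on $U$ with value
$\langle\ev(\Eis_\alpha(h)),\N^k\rangle$. Now apply Corollary \ref{cor:limit}.

For the second assertion, represent $\ev(\Eis_\alpha(h))$ by
$e^h\sum_ac_au^a$ with $c_a\in A$. The polynomial $P=(b\N)^k$ maps $h+L$ to
$A$, so the finite sum $\sum_ac_a(\Delta^aP)(h)$ lies in $A$. By
\eqref{eq:pairing} it equals $(-1)^{n-1}b^k\zeta_\alpha(h,-k)$.
\end{proof}

For a non-zero integral ideal $\frc$ we apply this to
\[
D=L\frc^{-1}/L,\qquad
\alpha_\frc:=(\N\frc)\one_L-\one_{L\frc^{-1}},\qquad A\supset\ZZ[1/\N\frc].
\]
The group $D$ has order $\N\frc$, so the conditions of Definition
\ref{def:pol} hold. For coprime integral ideals $\frf$ and $\frb$, the partial
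zeta function of the narrow ray class of $\frb$ modulo $\frf$ is
$\zeta(\frb,\frf,s)=\N\frb^{-s}\zeta(1,\frf\frb^{-1},s)$. In what follows
$\frf=(1)$ is allowed.

\begin{corollary}[Klingen--Siegel]
For all $h\in F$ and $k\ge0$ the number $\zeta(h,L,-k)$ is rational. Hence so
is $\zeta(\frb,\frf,-k)$.
\end{corollary}

\begin{proof}
Choose an integer $c>1$ with $ch\equiv h\bmod L$, and take $\frc=(c)$,
$\Gamma=\Gamma_h$ and $A=\QQ$. From $h+c^{-1}L=c^{-1}(h+L)$ we get
$\zeta_{\alpha_\frc}(h,s)=(c^n-c^{ns})\zeta(h,L,s)$. At $s=-k$ the left hand
side is rational by Theorem \ref{thm:Eis}, and $c^n-c^{-nk}\ne0$.
\end{proof}

From now on let $\frb$ and $\frc$ be integral ideals prime to $\frf$, and put
$L=\frf\frb^{-1}$ and $h=1$. Let $\Gamma$ be the group of totally positive
units congruent to $1$ modulo $\frf$. It is the stabilizer of $1$ both modulo
$L$ and modulo $L\frc^{-1}$, so that
\begin{equation}\label{eq:smoothed}
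\zeta_{\alpha_\frc}(1,s)=(\N\frc)\,\zeta(1,\frf\frb^{-1},s)
-\zeta(1,\frf\frb^{-1}\frc^{-1},s).
\end{equation}

\begin{corollary}[Deligne--Ribet, Cassou-Nogu\`es]
For all $k\ge0$,
\[
(\N\frc)^{k+1}\zeta(\frb,\frf,-k)-\zeta(\frb\frc,\frf,-k)\in\ZZ[1/\N\frc].
\]
\end{corollary}

\begin{proof}
By \eqref{eq:smoothed} this number is
$(\N\frc)^k(\N\frb)^k\zeta_{\alpha_\frc}(1,-k)$. As $1+L\subset\frb^{-1}$,
Theorem \ref{thm:Eis} applies with $A=\ZZ[1/\N\frc]$ and $b=\N\frb$.
\end{proof}

Let $p$ be a prime not dividing $\N\frc$ and put $L_p:=L\otimes\ZZ_p$. Mahler's
theorem \cite{Mahler58}, applied in each variable, says that a continuous
function $f:1+L_p\to\QQ_p$ satisfies $(\Delta^af)(1)\to0$ as $|a|\to\infty$ and
has the uniformly convergent expansion
\[
f\Bigl(1+\sum_it_i\ell_i\Bigr)=\sum_a(\Delta^af)(1)
\binom{t_1}{a_1}\cdots\binom{t_n}{a_n}\qquad(t_i\in\ZZ_p).
\]
Hence the rule
\[
e^h\sum_ac_au^a\longmapsto\Bigl(f\mapsto\sum_ac_a(\Delta^af)(1)\Bigr)
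\]
identifies $e^hR_{\ZZ_p}:=e^h\,\ZZ_p[[u_1,\dots,u_n]]$ with the module of
$\ZZ_p$-valued measures on $1+L_p$. If $p$ is prime to $\frf$, then
$1+L_p=L_p$ and this module is the Iwasawa algebra of $L_p$. We extend scalars
from $\ZZ[1/\N\frc]$ to $\ZZ_p$.

\begin{corollary}[$p$-adic interpolation]
Every measure $\mu$ on $1+L_p$ representing the class
$\ev(\Eis_{\alpha_\frc}(1))\in(e^hR_{\ZZ_p})_\Gamma$ satisfies, for all
$k\ge0$,
\[
\int_{1+L_p}\N x^k\,d\mu(x)=(-1)^{n-1}\Bigl((\N\frc)\,\zeta(1,\frf\frb^{-1},-k)
-\zeta(1,\frf\frb^{-1}\frc^{-1},-k)\Bigr).
\]
\end{corollary}

\begin{proof}
As $\N^k$ is $\Gamma$-invariant, the integral does not depend on the
representative, and we may take one with $c_a\in\ZZ[1/\N\frc]$. By
\eqref{eq:pairing} the integral is then $\langle\mu,\N^k\rangle$. Theorem
\ref{thm:Eis} and \eqref{eq:smoothed} give the result.
\end{proof}

\begin{thebibliography}{BHYY23}

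\bibitem[BHYY23]{BHYY}
K.~Bannai, K.~Hagihara, K.~Yamada and S.~Yamamoto, \emph{Canonical equivariant
cohomology classes generating zeta values of totally real fields}, Trans. Amer.
Math. Soc. Ser. B \textbf{10} (2023), 613--635.

\bibitem[Bar78]{Barsky}
D.~Barsky, \emph{Fonctions z\^eta $p$-adiques d'une classe de rayon des corps de
nombres totalement r\'eels}, Groupe d'\'etude d'analyse ultram\'etrique,
1977/78.

\bibitem[BKL18]{BKL}
A.~Beilinson, G.~Kings and A.~Levin, \emph{Topological polylogarithms and
$p$-adic interpolation of $L$-values of totally real fields}, Math. Ann.
\textbf{371} (2018), 1449--1495. Numbers refer to the preprint arXiv:1410.4741.

\bibitem[BCG20]{BCG}
N.~Bergeron, P.~Charollois and L.~E.~Garc\'ia, \emph{Transgressions of the Euler
class and Eisenstein cohomology of $\mathrm{GL}_N(\ZZ)$}, Jpn. J. Math.
\textbf{15} (2020), 311--379.

\bibitem[CN79]{CN}
P.~Cassou-Nogu\`es, \emph{Valeurs aux entiers n\'egatifs des fonctions z\^eta et
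fonctions z\^eta $p$-adiques}, Invent. Math. \textbf{51} (1979), 29--59.

\bibitem[CD14]{CD}
P.~Charollois and S.~Dasgupta, \emph{Integral Eisenstein cocycles on
$\mathrm{GL}_n$, I: Sczech's cocycle and $p$-adic $L$-functions of totally real
fields}, Camb. J. Math. \textbf{2} (2014), 49--90.

\bibitem[CDG15]{CDG}
P.~Charollois, S.~Dasgupta and M.~Greenberg, \emph{Integral Eisenstein cocycles
on $\mathrm{GL}_n$, II: Shintani's method}, Comment. Math. Helv. \textbf{90}
(2015), 435--477.

\bibitem[Col24]{Colmez}
P.~Colmez, \emph{La m\'ethode de Shintani et ses variantes}, arXiv:2407.01269.

\bibitem[DR80]{DR}
P.~Deligne and K.~Ribet, \emph{Values of abelian $L$-functions at negative
integers over totally real fields}, Invent. Math. \textbf{59} (1980), 227--286.

\bibitem[dMB26]{Bezerra}
J.~de Mello Bezerra, \emph{Shintani cocycle decomposition of topological
polylogarithms for totally real fields}, arXiv:2610.32363.

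\bibitem[FP11]{FP}
E.~Friedman and A.~Pereira, \emph{Special values of Dirichlet series and zeta
integrals}, arXiv:1105.2603.

\bibitem[GS24]{GS}
A.~Galanakis and M.~Spie{\ss}, \emph{Adelic Eisenstein classes and divisibility
properties of Stickelberger elements}, arXiv:2402.11583.

\bibitem[Kli62]{Klingen}
H.~Klingen, \emph{\"Uber die Werte der Dedekindschen Zetafunktion}, Math. Ann.
\textbf{145} (1962), 265--272.

\bibitem[Mah28]{Mahler28}
K.~Mahler, \emph{\"Uber einen Satz von Mellin}, Math. Ann. \textbf{100} (1928),
384--398.

\bibitem[Mah58]{Mahler58}
K.~Mahler, \emph{An interpolation series for continuous functions of a $p$-adic
variable}, J. Reine Angew. Math. \textbf{199} (1958), 23--34.

\bibitem[Nor95]{Nori}
M.~V.~Nori, \emph{Some Eisenstein cohomology classes for the integral unimodular
group}, Proceedings of the International Congress of Mathematicians (Z\"urich,
1994), Birkh\"auser, 1995, 690--696.

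\bibitem[Scz93]{Sczech}
R.~Sczech, \emph{Eisenstein group cocycles for $\mathrm{GL}_n$ and values of
$L$-functions}, Invent. Math. \textbf{113} (1993), 581--616.

\bibitem[Shi76]{Shintani}
T.~Shintani, \emph{On evaluation of zeta functions of totally real algebraic
number fields at non-positive integers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{23} (1976), 393--417.

\bibitem[Sie70]{Siegel}
C.~L.~Siegel, \emph{\"Uber die Fourierschen Koeffizienten von Modulformen},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1970), 15--56.

\bibitem[Zag77]{Zagier}
D.~Zagier, \emph{Valeurs des fonctions z\^eta des corps quadratiques r\'eels aux
entiers n\'egatifs}, Ast\'erisque \textbf{41--42} (1977), 135--151.

\end{thebibliography}
\end{document}
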